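\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}

\newcommand{\CT}{\mathrm{CT}}
\newcommand{\CL}{C_{\mathrm{Leb}}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tv}{tv}

\begin{document}

\title[The generic natural extension]{Generic chain transitive interval maps have conjugate natural extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
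\subjclass[2020]{Primary 37E05, 37B45; Secondary 37C15, 37C20, 54E52}
\keywords{natural extension, inverse limit, generic map, pseudo-arc, dendrite}

\begin{abstract}
We show that there is one homeomorphism $\Sigma$ of the pseudo-arc to which the natural extension of a generic chain transitive interval map is topologically conjugate. The same holds, with the same $\Sigma$, for a generic interval map preserving Lebesgue measure. This is in contrast with the maps themselves, whose conjugacy classes are known to be nowhere dense. The homeomorphism $\Sigma$ is also the natural extension of a topologically exact map on every nondegenerate dendrite.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{natural extension} $\sigma_f$ of a continuous surjection $f$ of a compact metric space is the shift on the space of full orbits of $f$, that is, on the inverse limit with the single bonding map $f$. It is the smallest invertible system having $f$ as a factor. Natural extensions of one-dimensional maps are the standard models of one-dimensional attractors. They describe the hyperbolic ones \cite{Williams}, as well as many H\'enon and Lozi attractors \cite{BS}, and the natural extension of any interval map is realized on an attracting set in the plane \cite{BaM}. One would therefore like to know how much of $f$ is remembered by $\sigma_f$.

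Our starting point is a theorem of Boro\'nski, Minc and \v Stimac \cite{BMS}, according to which the phase space can be forgotten. They constructed a mixing interval map, with the pseudo-arc as its inverse limit, whose natural extension is shared by a map on every nondegenerate dendrite. We prove that for typical maps with global recurrence, passing to the natural extension erases every difference between the maps.

Let $I=[0,1]$. Denote by $\CT$ the space of chain transitive maps of $I$, and by $\CL$ the space of continuous maps of $I$ that preserve Lebesgue measure. Both are complete in the uniform metric, and $\CT$ is the closure of the set of maps with dense periodic points \cite{BCOT}. The following combines Theorems \ref{t:CT} and \ref{t:Leb}.

\begin{theorem}\label{t:main}
There is a homeomorphism $\Sigma$ of the pseudo-arc such that the maps $f$ for which $\sigma_f$ is topologically conjugate to $\Sigma$ form a residual subset of $\CT$, and also a residual subset of $\CL$.
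\end{theorem}

Two earlier results come closest. \v Cin\v c and Oprocha \cite{CO}, building on a construction of Minc and Transue \cite{MT}, proved that in both spaces the inverse limit of a generic map is the pseudo-arc. This identifies the space on which $\sigma_f$ acts, but not the action. Bobok, \v Cin\v c, Oprocha and Troubetzkoy \cite{BCOT} observed that the standard invariants do not distinguish generic maps, and examined whether there is a residual conjugacy class. For the maps themselves their answer is negative: every conjugacy class in $\CT$ is nowhere dense, and every nonmeager subset of $\CT$ or $\CL$ meets uncountably many classes. By Theorem \ref{t:main}, the answer for natural extensions is positive. The study of generic properties that pass between a map and its natural extension, such as mixing, shadowing, entropy or the structure of periodic points (see \cite{BT,BCOT,KKO}), is thus the study of a single system.

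Theorem \ref{t:main} is a dynamical counterpart of Bing's theorem that a generic continuum in the plane is a pseudo-arc \cite{Bing}. Residual conjugacy classes are known to exist for homeomorphisms \cite{KR,AGW} and for maps \cite{BD} of the Cantor set. For conjugacy classes in the homeomorphism group of the pseudo-arc see \cite{BiM}. We make no claim about that group, since genericity here refers to the bonding map.

Together with the Factorization Lemma of \cite{BMS}, our theorem shows that the phenomenon found in that paper is typical and has a canonical instance. The next statement is Theorem \ref{t:dendrite}.

\begin{theorem}\label{t:maind}
Every nondegenerate dendrite admits a topologically exact map whose natural extension is conjugate to $\Sigma$, and hence to the natural extension of a generic map in $\CT$ or in $\CL$.
\end{theorem}

As in \cite{BMS}, the basic source of conjugacies is Williams' observation that $h\circ w$ and $w\circ h$ have conjugate natural extensions. We call a conjugacy obtained from finitely many such exchanges a link. In Section \ref{s:open} we show that near any link there is an open set of maps, every piecewise monotone member of which admits a nearby link. In Section \ref{s:unfold} we use links to turn tiny perturbations of a map into perturbations of a definite size. This gives enough room to join any two open sets of maps by a link, and to do so by a small link if they lie in a suitably prepared neighborhood; see Section \ref{s:amalg}. Section \ref{s:generic} passes to the limit. The two results of Section \ref{s:amalg} are modeled on the joint embedding and weak amalgamation properties, which characterize the existence of generic automorphisms \cite{KR}. The use of mountain climbing for amalgamation is familiar from the construction of the pseudo-arc in \cite{IS}.

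\section{Preliminaries}\label{s:prelim}

All maps are continuous, composition is written as juxtaposition, and $\|\cdot\|$ is the supremum norm. For a surjection $f$ of $I$ we put
\[
X_f=\{x\in I^{\Z}: x_{j+1}=f(x_j)\text{ for all }j\},
\]
and $\sigma_f$ is the restriction to $X_f$ of the left shift $\sigma$. An \emph{$\epsilon$-chain} is a sequence $x_0,\dots,x_n$, $n\ge1$, with $|f(x_j)-x_{j+1}|<\epsilon$. The map $f$ is \emph{chain transitive} if for every $\epsilon>0$ there is an $\epsilon$-chain from any point to any point. On $I$ there are then such chains of every sufficiently large length \cite[Corollary 14]{RW}. A map is (topologically) \emph{exact} if every nonempty open set is mapped onto the whole space by some iterate. Exact maps are residual in $\CT$ \cite{BCOT}.

A \emph{path} is a real function on a nondegenerate compact interval that is strictly monotone on each of finitely many subintervals covering it. Its local extrema, \emph{including the endpoints of the domain}, are its \emph{turning points}, and the intervals between consecutive turning points are its \emph{laps}. We write $\bar\alpha$ for the reverse of $\alpha$ and $\alpha\cdot\beta$ for concatenation. Let $\PM$ be the set of paths from $I$ onto $I$. A map in $\PM$ is \emph{Markov} if its turning points have finite orbits. Let $\EM\subset\CT$ be the set of exact Markov maps.

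A \emph{ladder} from $f$ to $g$ is a sequence $f=f_0,f_1,\dots,f_n=g$, together with maps $h_i,w_i\in\PM$ such that
\[
f_{i-1}=h_iw_i,\qquad f_i=w_ih_i\qquad(1\le i\le n).
\]
Applied to all coordinates, $w_i$ and $h_i$ give maps between $X_{f_{i-1}}$ and $X_{f_i}$ whose compositions in both orders are the shifts. Hence they are conjugacies. A \emph{link} from $f$ to $g$ is a conjugacy obtained by applying $w_n\cdots w_1$ to all coordinates and then applying a power of $\sigma$. Inverses and compositions of links are links. We identify a link with its graph, a compact subset of $I^\Z\times I^\Z$, and call it \emph{$\epsilon$-small} if $|x_j-y_j|<\epsilon$ for all its points $(x,y)$ and all $j$.

The maps of a ladder are factors of one another, so if one is chain transitive or exact then all are. The same is true of the Markov property. Indeed, a turning point of $w$ is a turning point of $hw$, a turning point of $h$ is the image under $w$ of a turning point of $hw$, and a turning point of $wh$ either is one of $h$ or is sent by $h$ to one of $w$.

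\section{Preliminary results on piecewise monotone maps}\label{s:pm}

We begin with the classical mountain climbing lemma \cite{Homma,Whittaker}.

\begin{lemma}\label{l:mc}
Let $\alpha_1,\dots,\alpha_k$ be paths from $a$ to $b$ whose values lie between $a$ and $b$. There are paths $\tau_i$, running in the domain of $\alpha_i$ from its first point to its last, such that $\alpha_1\tau_1=\dots=\alpha_k\tau_k$. If no $\alpha_i$ returns to $a$, then this \emph{common refinement} can be chosen not to return to $a$. The analogous statement holds at $b$.
\end{lemma}

\begin{proof}
It suffices to consider $k=2$. The set $\{(x,y):\alpha_1(x)=\alpha_2(y)\}$ is a finite graph whose edges are strictly monotone in both coordinates. The pair of first points and the pair of last points are its only vertices of odd degree, so they are joined by an arc. This arc has the required properties.
\end{proof}

Every $q\in(0,1]$ has a \emph{left side}, the germ of the intervals $(q-\epsilon,q]$, and every $q\in[0,1)$ has a \emph{right side}. Maps in $\PM$ send sides to sides. A \emph{marking} is a finite set $Q$ of sides. A point is an \emph{upper mark} of $Q$ if its left side is in $Q$, and a \emph{lower mark} if its right side is in $Q$. The marking is \emph{separated} if no point is both. For $g\in\PM$, let $\tv(g)$ consist of the images of the sides of the turning points. Its upper marks are the local maximum values of $g$ and its lower marks are the local minimum values. Note that $\tv(gh)\subset\tv(g)\cup g(\tv(h))$.

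Let $N(Q)$ be the set of $s\in\PM$ such that $s[0,q]=[0,q]$ for all upper marks $q$ and $s[q,1]=[q,1]$ for all lower marks $q$. Let $M(Q)$ consist of those $s\in N(Q)$ that fix all marks. Both sets are closed under composition. For a finite set $P\subset I$, we write $M(P)$ when all sides of the points of $P$ are marked. A \emph{$P$-interval} is a closed interval between consecutive points of $P$.

\begin{lemma}\label{l:lift}
Let $g\in\PM$, and let $Q,Q'$ be markings with $Q'\supset g(Q)\cup\tv(g)$.
\begin{enumerate}
\item For every $s\in M(Q')$ there is $s'\in M(Q)$ with $sg=gs'$. If $s$ tends to $\id$ while $g$ tends to a fixed element of $\PM$, then $s'$ tends to $\id$.
\item Suppose that $Q$ is separated. For every $s\in N(Q')$ close enough to $\id$ there is $s'\in N(Q)$ with $sg=gs'$, and $s'\to\id$ as $s\to\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $s$ preserves the range of each lap $L$ of $g$ and fixes its endpoints. Put $s'=(g|L)^{-1}sg$ on $L$. The inclusion $g(Q)\subset Q'$ gives $s'\in M(Q)$. The oscillation of $g$ between $x$ and $s'(x)$ is at most $\|s-\id\|$, which gives the last assertion.

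(2) We use the same formula, but change from one inverse branch to the next near, rather than at, each interior turning point $c$. Say $c$ is a maximum with value $v$. Then $sg\le v$ near $c$, and $sg$ takes the value $v$ close to $c$ on both sides of $c$. At least one side of $c$ is not in $Q$. Change branches at a point on that side where $sg=v$. The resulting map $s'$ is continuous, onto and close to $\id$. Along each marked side it is the conjugate of $s$ by the branch of $g$ on that side. Hence $s'\in N(Q)$.
\end{proof}

The next lemma uses the device of window perturbations; compare \cite{BT}. For $F\in\PM$, a finite set $P\ni0,1$ and $A\subset I$, let $F_P(A)$ be the image under $F$ of the union of the $P$-intervals contained in $A$.

\begin{lemma}\label{l:exp}
Suppose that for each $P$-interval $J$ some iterate $F_P^k(J)$ equals $I$. Then there is $s\in M(P)$, with all turning values in $P$, such that $Fs\in\EM$ and $Fs$ takes the values $0$ and $1$ in $(0,1)$. After a change of coordinate, $Fs$ is piecewise linear with slopes as large in absolute value as we wish.
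\end{lemma}

\begin{proof}
Choose the coordinate so that $P$, $F(P)$ and the turning values of $F$ lie in $\frac1q\Z$ for some integer $q$, and the lengths of the $P$-intervals are odd multiples of $1/q$. Choose $s$ so that on each $P$-interval $J$ the map $Fs$ runs through the path $F|J$ back and forth, $r$ times in all, at constant speed. For suitable large odd $r$ the slopes are large integers. The breakpoints and their images are rational, so all rational points have finite orbits, and $Fs$ is Markov.

An interval that contains no full run meets a number of laps of $Fs$ that is bounded independently of $r$. Its length is therefore at least doubled by $Fs$. Thus some iterate of any nondegenerate interval contains $F(J)$ for some $P$-interval $J$. Since $Fs(A)\supset F_P(A)$ for all $A$, the map $Fs$ is exact.
\end{proof}

\begin{corollary}\label{c:dense}
The maps in $\EM$ that take the values $0$ and $1$ in $(0,1)$ are dense in $\CT$.
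\end{corollary}

\begin{proof}
Let $f\in\CT$ and $\omega>0$. Choose $P$ so that all $P$-intervals $J$ and their images $f(J)$ are shorter than $\omega/4$. Choose $F\in\PM$ within $2\omega$ of $f$ such that each $F(J)$ contains the $\omega$-neighborhood of $f(J)$ in $I$. Then $F_P^k(J)$ contains every $P$-interval reached from $J$ by an $\omega/2$-chain of length $k$. So Lemma \ref{l:exp} applies, and $\|Fs-f\|<3\omega$.
\end{proof}

\begin{definition}
A \emph{frame} $\cF$ is a finite nonempty family of nondegenerate closed intervals in $I$, called \emph{edges}, with disjoint interiors. It is \emph{proper} if its edges are pairwise disjoint and lie in $(0,1)$. Its \emph{gaps} are the closed, possibly degenerate, intervals between consecutive edges (the inner gaps), and those between $0$ or $1$ and the nearest edge (the outer gaps). The \emph{star} of a gap is its union with the adjacent edges. The marking $\partial\cF$ has the left endpoints of the edges as lower marks and the right endpoints as upper marks. We put $M(\cF)=M(\partial\cF)$.
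\end{definition}

Thus $s\in\PM$ belongs to $M(\cF)$ if and only if it preserves every edge, fixes its endpoints, and sends every gap into its star. Such a map sends every star onto itself.

A \emph{crossing} of $E=[a,b]$ by $g\in\PM$ is an interval $[x,y]$ with $g\{x,y\}=\{a,b\}$ and $g((x,y))=(a,b)$. It is directed upward or downward. We denote by $g^*\cF$ the frame of all crossings of the edges of $\cF$. It follows from the definition that $(gh)^*\cF=h^*(g^*\cF)$. We say that $s$ \emph{respects} an interval $E$ if $s\in M(\{E\})$ and $s^*\{E\}=\{E\}$.

\begin{lemma}\label{l:repar}
Let $s\in M(\cG)$ for a frame $\cG$. Let $\cH$ be a finite family of closed intervals in $(0,1)$ such that, of any two that meet, one lies in the interior of the other. Suppose that each of them contains an edge of $\cG$, and that their endpoints lie in no edge of $\cG$. Then there is an increasing homeomorphism $\kappa$ of $I$, equal to the identity on the edges of $\cG$, such that $s\kappa$ respects every member of $\cH$.
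\end{lemma}

\begin{proof}
In each gap of $\cG$, the right endpoints of members of $\cH$ precede the left endpoints, since otherwise two members would overlap without being nested. Assign to each right endpoint the first time at which $s$ takes this value, and to each left endpoint the last such time. These times lie in the interior of the same gap, in the same order as the endpoints. Any $\kappa$ sending the endpoints to their times will do.
\end{proof}

\section{The Openness Lemma}\label{s:open}

A ladder is a system of exact equations, and a perturbation of its first map usually destroys it. The following substitute will be enough.

\begin{lemma}[Openness Lemma]\label{l:open}
Let $\Gamma$ be a link from $f\in\EM$ to $g$. Let $U\ni f$ and $V\ni g$ be open in $\CT$, and let $\cN\supset\Gamma$ be open in $I^\Z\times I^\Z$. Then there is a nonempty open set $U'\subset U$ such that every $k\in U'\cap\PM$ has a link, contained in $\cN$, to a map in $V$.
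\end{lemma}

Certain perturbations can be transported along a ladder directly.

\begin{observation}\label{o:transport}
Given a ladder, put $Q_n=\emptyset$ and $Q_{i-1}=h_i(Q_i)\cup\tv(h_i)$. For $s_0\in M(Q_0)$, Lemma \ref{l:lift} gives maps $s_i$ with $s_{i-1}h_i=h_is_i$. Then $f_0s_0,\dots,f_ns_n$ is a ladder with factors $h_i$ and $w_is_{i-1}$. If all $Q_i$ are separated, the same holds for all $s_0\in N(Q_0)$ close enough to $\id$.
\end{observation}

\begin{proof}[Proof of Lemma \ref{l:open}]
Fix a ladder $f_0,\dots,f_n$ that gives $\Gamma$. We shall find a nonempty open set of maps $k$, as close to $f$ as we wish, with the following property. If $k$ is in $\PM$, then it starts a ladder of length $n+1$ whose pairs of factors are as close as we wish to $(f,\id),(h_1,w_1),\dots,(h_n,w_n)$. The last map of this ladder is chain transitive and close to $g$. By compactness the corresponding link lies in $\cN$, so the lemma will follow.

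\smallskip
\emph{Step 1: blowing up.} The maps $f_i$ are Markov, and the turning points of all the factors are preperiodic. Hence there are finite sets $P_i$ containing the turning points of $h_i$ and $w_{i+1}$, with $h_i(P_i)\subset P_{i-1}$ and $w_i(P_{i-1})\subset P_i$. The sets $\Omega_i=\bigcup_Nf_i^{-N}(P_i)$ are countable and dense, and $h_i^{-1}(\Omega_{i-1})=\Omega_i$ and $w_i^{-1}(\Omega_i)=\Omega_{i-1}$.

As in Denjoy's construction, replace each $q\in\Omega_i\cap(0,1)$ in the domain of $f_i$ by an interval $K_q$, with small total length $\theta$, and rescale. Each $u$ among $f_i,h_i,w_i$ induces a map $\hat u$. It is constant on $K_q$ if $u$ turns at $q$, and maps $K_q$ affinely onto $K_{u(q)}$ otherwise. These maps satisfy the ladder equations, and $\hat u\to u$ as $\theta\to0$.

Call a side \emph{regular} if it is the side of $0$ or $1$, or the side of an endpoint of some $K_q$ that faces away from $K_q$. Regular sides of either kind are dense, and $\hat u$ sends regular sides to regular sides. Every marking that consists of regular sides is separated.

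\smallskip
\emph{Step 2: removing the constant pieces.} Let $B$ be a finite set of blown-up points containing the interior turning points of $u$. A \emph{$\delta$-decoration} of $u$ over $B$ is a map $\tilde u\in\PM$ such that:
\begin{itemize}
\item $\tilde u=\hat u$ outside the interiors of the intervals $K_q$, $q\in B$, and each $\tilde u(K_q)$ lies within $\delta$ of $\hat u(K_q)$;
\item $\tilde u\le\hat u$ on $K_q$ if $q$ is a local maximum of $u$, and $\tilde u\ge\hat u$ on $K_q$ if it is a local minimum;
\item the sides in $\tv(\tilde u)$ are regular.
\end{itemize}
Decorations send regular sides to regular sides. We get a \emph{simple} decoration by replacing each constant piece of $\hat u$ with a short loop of two laps.

\begin{claim*}
For each $i$ there is a finite set $B_i$ such that, for every $\delta>0$, there is a ladder $\tilde f_i,\dots,\tilde f_n$ in which $\tilde f_i$ is a $\delta$-decoration of $f_i$ over $B_i$ and the factors $\tilde h_j$, $j>i$, are $\delta$-decorations of $h_j$.
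\end{claim*}

For $i=n$ take a simple decoration. Assume the claim for $i$, and write $h=h_i$, $w=w_i$. Take the ladder for some $\delta'$ much smaller than $\delta$, and then a simple decoration $\tilde w$ of $w$ with very short loops. Put $\tilde h=\hat h$ outside the intervals $K_q$, $q\in B_i$. On these intervals proceed as follows.

If $w$ does not turn at $h(q)$, then $\tilde w$ is a homeomorphism near $K_{h(q)}$. Let $\tilde h|K_q$ be the lift of $\tilde f_i|K_q$ through it.

If $w$ turns at $h(q)$, then $\tilde f_i|K_q$ is a short loop on the appropriate side of the turning value. Lift it through the lap of $\tilde w$ that $\hat h$ uses just to the left of $K_q$. The lift is a loop. If $h$ turns at $q$, let this loop be $\tilde h|K_q$. If not, let $\tilde h|K_q$ be this loop followed by a monotone passage across $K_{h(q)}$.

In the last case $\tilde w\tilde h|K_q$ is $\tilde f_i|K_q$ followed by a loop of $\tilde w$. Consequently $\tilde w\tilde h=\tilde f_ir$, where $r$ is the identity except on the intervals $K_q$ of the last case. On each of those it runs across $K_q$, continues slightly beyond its right endpoint, and returns to that endpoint. The marking $Q_i$ that Observation \ref{o:transport} associates with the ladder $\tilde f_i,\dots,\tilde f_n$ is finite and regular. So $r\in M(Q_i)$ if the loops of $\tilde w$ are short enough. Transport $r$ along the ladder, which leaves the factors $\tilde h_j$ unchanged, and put $\tilde f_{i-1}=\tilde h\tilde w$ in front.

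The branches of $\hat w$ pull regular sides back to regular sides. Hence $\tilde h$ is a $\delta$-decoration of $h$. Its composition $\tilde h\tilde w$ with the simple decoration $\tilde w$ is a $\delta$-decoration of $f_{i-1}$ over the set $B_{i-1}$ of interior points that are turning points of $w$ or lie in $w^{-1}(B_i)$. This proves the claim.

Take the ladder of the claim with $i=0$ and $\delta\le\theta$. Its markings $Q_0,\dots,Q_n$ are regular, hence separated. As $\theta\to0$ the maps $r$ tend to $\id$, and so do their lifts, by Lemma \ref{l:lift}(1). Thus the factors of this ladder tend to the original ones.

\smallskip
\emph{Step 3: restoring exactness.} For large $N$, let $P$ consist of $0$, $1$ and the endpoints of the intervals $K_q$ with $q\in f^{-N}(P_0)$. Let $Q$ be the set of regular sides of the points of $P$. Then $\tilde f_0(Q)\subset Q$, and we may assume $Q\supset Q_0\cup\tv(\tilde f_0)$. Let $s\in M(Q)$ be the identity outside these intervals $K_q$. On each of them let it run back across the preceding $P$-interval, then forward to the far end of the following one, and then back to the right endpoint of $K_q$.

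On the $P$-intervals other than the $K_q$, the map $\tilde f_0s$ has all the covering relations that the exact map $f$ has on its Markov partition $f^{-N}(P_0)$. Each $s(K_q)$ contains such an interval. So Lemma \ref{l:exp} gives $s'\in M(P)$ such that $F=\tilde f_0ss'$ is exact. Since $s$ sends every side of a point of $P$ into $Q$, we have
\[
\tv(F)\cup F(Q)\subset Q .
\]
Transporting $ss'$, we get a ladder that starts at $F$ and has the same separated markings $Q_i$. It is as close to the original ladder as we wish if $\theta$ is small and $N$ is large. Fix it. From now on we use a coordinate in which $F$ is piecewise linear, with slopes exceeding $4L$ in absolute value, where $L=(2|Q|+1)(4|Q|+1)$.

\smallskip
\emph{Step 4: locking the turning values.} For a separated marking $R$ and small $\delta>0$, define $\lambda_{R,\delta}\in\PM$ as follows. Near an upper mark $q$ it is the restriction to $I$ of the piecewise linear function with vertices
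\[
(q-\delta,\,q-\delta),\quad(q-\tfrac\delta4,\,q),\quad(q+\tfrac\delta4,\,q-\tfrac\delta2),\quad(q+\delta,\,q+\delta).
\]
Near a lower mark use the point reflection of this graph in $(q,q)$, and elsewhere use the identity. All slopes are at least $1$ in absolute value. For an upper mark $q$,
\begin{equation}\label{e:lock}
\lambda_{R,\delta}[0,x]=[0,q]\quad\text{whenever }|x-q|\le\delta/4,
\end{equation}
and the symmetric statement holds for lower marks.

Put $\lambda=\lambda_{Q,\delta}$ and $F_1=F\lambda$. By \eqref{e:lock}, $\lambda t\in N(Q)$ for every $t\in\PM$ with $\|t-\id\|\le\delta/4$. If $\delta$ is small, Observation \ref{o:transport} shows that every such $F_1t$ starts a ladder close to the fixed one.

Besides sides in $Q$, the marking $\tv(F_1)$ has at most $|Q|$ other sides. Each of these lies near a mark of $Q$, on its marked side and at distance greater than $\delta$, and faces that mark. Hence $\tv(F_1)$ is separated, and $F_1$ is monotone near each of its turning values. Put $\lambda'=\lambda_{\tv(F_1),\delta'}$, with $\delta'$ much smaller than $\delta$, and let $k_0=F_1\lambda'$.

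The map $k_0$ is exact. Indeed, $\lambda\lambda'$ has at most $L$ laps, so $k_0$ at least doubles the length of any interval shorter than the shortest lap of $F$. A fixed iterate of $F$ maps all longer intervals onto $I$. For small $\delta,\delta'$, the same iterate of $k_0$ maps them over points at which $k_0$ equals $0$ and $1$.

Now let $k\in\PM$ be very close to $k_0$. For each mark $v$ of $\tv(F_1)$ in $(0,1)$, let $Z_v$ be the crossing of $F_1[v-2\delta',v+2\delta']$ by $k$ that is close to $[v-2\delta',v+2\delta']$. For $v=1$ let $Z_v$ extend from the last point at which $k=F_1(1-2\delta')$ to $1$, and treat $v=0$ symmetrically. Put $A=k$ outside these intervals. On $Z_v$ let $A$ be a homeomorphism onto $k(Z_v)$ which is close to $F_1$ and agrees with $k$ at the endpoints lying in $(0,1)$. Choose it to send $v$ to the extreme value of $k$ near the turning point of $\lambda'$ with value $v$. Let $y=A^{-1}k$ on each $Z_v$ and $y=\id$ elsewhere. Then $k=Ay$, where $A$ is close to $F_1$ and $y$ is close to $\lambda'$. By the choice of $A(v)$, the map $y$ satisfies \eqref{e:lock} and its symmetric version for the marks of $\tv(F_1)$, with $\delta'$ in place of $\delta$.

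It follows that near each turning point of $F_1$ the map $yA$ has exactly the same extreme value as $F_1$. Choose points at which these values are attained. Between consecutive chosen points, lift $yA$ through the corresponding lap of $F_1$, and use the first and last laps for the two remaining end pieces. This gives $yA=F_1t$ with $t\in\PM$, and $\|t-\id\|\le\delta/4$ if $\delta'$ is small. Putting $k=Ay$ in front of the ladder that starts at $F_1t$, we get the required ladder. So a small neighborhood of $k_0$ in $\CT$ serves as $U'$.
\end{proof}

\section{The Unfolding Lemma and change of scale}\label{s:unfold}

The next lemma factors a refinement of $G$ so that the folds lying between two successive crossings of a frame are absorbed by the left factor.

\begin{lemma}[Unfolding Lemma]\label{l:unfold}
Let $G\in\PM$, let $\cF$ be a proper frame, and put $\cG=G^*\cF$. There are $h\in M(\cF)$, $w\in\PM$, $t\in M(\cG)$ and a marking $T$ with the following properties.
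\begin{enumerate}
\item $Gt=hw$.
\item $\cF\subset h^*\cF$ and $\tv(w)\cup w(\partial\cG)\subset T\cup\partial\cF\subset\partial(h^*\cF)$.
\item The marks of $T$ lie in no edge of $\cF$, and they include $0$ and $1$. In a gap of $\cF$ with star $[a,d]$, the upper marks of $T$ precede its lower marks, and $h$ equals $a$ at the former and $d$ at the latter.
\item If $G$ takes a value $v\in\{0,1\}$ on a gap $K$ of $\cG$, then there is $\tau\in K$ with $w(\tau)=v$ such that both $t(K\cap[0,\tau])$ and $t(K\cap[\tau,1])$ contain $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the outer gaps of $\cG$ are degenerate. Otherwise replace $G$ by $G\pi$, and afterwards $t$ by $\pi t$, where $\pi\in M(\cG)$ is the identity outside the outer gaps. If $[x_0,x]$ is the last edge and $x<1$, then on $[x,1]$ the map $\pi$ runs from $x$ to $1$ and back to $x_0$. It is defined symmetrically on the first gap.

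Call the restriction of $G$ to the star of a nondegenerate gap of $\cG$ a \emph{visit}. Let $[a,d]$ be a star of $\cF$ with left edge $[a,b]$. After an upward crossing of $[a,b]$, the next crossing is completed exactly when $G$ first returns to $a$ or, if the gap is inner, reaches $d$. A symmetric statement holds for downward crossings. So each visit lies in a star $[a,d]$ of $\cF$. It is either a \emph{passage}, that is, a crossing of the star of an inner gap, or an \emph{excursion} from $a$ to $a$ or from $d$ to $d$ that does not meet its base point in between. Cut each excursion into two \emph{halves} at a point farthest from its base point. We read the halves from the base point, and passages from whichever end is needed.

For each $E\in\cF$, let $\varepsilon_E$ be a common refinement of all crossings of $E$, read upward, that is itself a crossing. Let $h|E$ be $\varepsilon_E$.

Consider a gap $[b,c]$ of $\cF$ between $E=[a,b]$ and $E'=[c,d]$. Let $r_1<\dots<r_p$ be the maxima of the excursions from $a$. Let $\gamma_j$ be a common refinement, not returning to $a$, of the following paths from $a$ to $r_j$: the halves of the excursions with maximum $r_j$, and the initial parts, up to the first arrival at $r_j$, of the passages and of the halves of higher excursions. Put $\ell_j=\gamma_j\cdot\bar\gamma_j\cdot\gamma_j\cdot\bar\gamma_j$. Define loops $\ell'_1,\dots,\ell'_q$ at $d$ in the same way. Let $\gamma$ be a common refinement of the passages, which exist because $G$ is onto. On $[b,c]$ let $h$ be
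\[
\bar\varepsilon_E\cdot\ell_1\cdots\ell_p\cdot\gamma\cdot\ell'_q\cdots\ell'_1\cdot\bar\varepsilon_{E'} .
\]
On the last gap use only $\bar\varepsilon_E\cdot\ell_1\cdots\ell_p$, and on the first only $\ell'_q\cdots\ell'_1\cdot\bar\varepsilon_{E'}$. The upper marks of $T$ are the points $e_j$ at which the loops $\ell_j$ end. The lower marks are the points at which the loops $\ell'_j$ begin. In the last gap $r_p=1$ and $e_p=1$, and symmetrically in the first. Thus $h\in M(\cF)$ and (3) holds. Each $\ell_j$ ends with a crossing of $E$ and each $\ell'_j$ begins with a crossing of $E'$, so $T\subset\partial(h^*\cF)$.

Let $w$ map each crossing of $E$ homeomorphically onto $E$, in the direction of the crossing. The choice of $\varepsilon_E$ provides $t$ on that crossing. It remains to define $w$ and $t$ on a nondegenerate gap $K$ of $\cG$, with star $S$.

If $G|S$ is a passage, say from $a$ to $d$, let $w$ map $K$ increasingly onto $[b,c]$. To obtain $Gt=hw$, let $t$ go back across the first edge of $S$, trace the loops $\ell_j$ by going out and back, traverse $S$, trace the loops $\ell'_j$ from the other end of $S$, and go back across its second edge.

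If $G|S$ is an excursion, say from $a$ with maximum $r_j$, let $w$ go from $b$ to $e_j$ and back. Then $hw|K$ is
\[
\bar\varepsilon_E\cdot\ell_1\cdots\ell_j\cdot\ell_j\cdots\ell_1\cdot\varepsilon_E .
\]
The loops $\ell_i$ with $i<j$ can be traced from either end of $S$, returning to the same end. Each of the four copies of $\gamma_j\cdot\bar\gamma_j$ can be traced from either end of $S$, finishing at whichever end we please. Let $t$ go back across the first edge of $S$, trace the loops, changing ends in the first three of these copies only, and finally go back across the second edge.

In both cases $t$ fixes the endpoints of $K$ and $t(K)\subset S$. So $t\in M(\cG)$ and (1) holds. The map $w$ turns only at the points sent to marks of $T$ as just described, and at degenerate gaps. This gives (2). Property (4) holds with $\tau$ the turning point of $w$ in $K$.
\end{proof}

\begin{observation}\label{o:flip}
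In this construction $h(1)$ is the left endpoint of the last edge and $h(0)$ is the right endpoint of the first edge. We can prolong $h$ by one more crossing at each end, keeping the outermost marks at $0$ and $1$, and let $t$ trace the additional crossings out and back. Then $h(0)$ and $h(1)$ become the opposite endpoints of these edges, and all other assertions of the lemma remain true.
\end{observation}

\begin{definition}
Let $f\in\PM$, let $\cF_0$ be a frame, and put $\cF_i=(f^i)^*\cF_0$. We say that $(f,\cF_0)$ is \emph{nested to depth $n$} if $\cF_0,\dots,\cF_n$ are proper and, for $0\le i<j\le n$, every edge of $\cF_i$ contains an edge of $\cF_j$ and has its endpoints in no edge of $\cF_j$.
\end{definition}

We now apply the Unfolding Lemma repeatedly, exchanging the two factors each time.

\begin{proposition}\label{p:scale}
Let $(f,\cF_0)$ be nested to depth $n$, and put $G_n=f$. For $k=n-1,\dots,0$ one can choose $h_k,w_k,t_k,T_k$ as in Lemma \ref{l:unfold} for $G_{k+1}$ and $\cF_k$, and put $G_k=w_kh_k$ and $Q_k=T_k\cup\partial\cF_k$, so that the following hold.
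\begin{enumerate}
\item $h_k\in M(\cF_i)$ for $0\le i\le k$, and $t_k\in M(\cF_i)$ for $1\le i\le k+1$.
\item For $i<k$, the maps $w_k$ and $f$ have the same crossings of each edge of $\cF_i$, with the same directions.
\item For every $s\in M(Q_k)$ there is $s'\in M(\cF_n)$ and a link from $G_ks$ to $fs'$. It is given by applying to all coordinates a map $m_{n-1}\cdots m_k$ with $m_i\in M(\cF_i)$.
\item If $\cF_0$ has one edge, whose endpoints are sent by $f$ to $0$ and $1$, then $w_k$ agrees with $f$ at these endpoints.
\end{enumerate}
\end{proposition}

\begin{proof}
We carry along the following hypotheses, which hold for $k=n-1$ with $Q_n=\partial\cF_n$. The maps $G_{k+1}$ and $f$ have the same directed crossings of each edge of $\cF_i$ for $i<k$. The frame $\cG=G_{k+1}^*\cF_k$ contains $\cF_{k+1}$, its edges contain no endpoint of an edge of $\cF_0,\dots,\cF_k$, and $\partial\cG\supset Q_{k+1}$. In the situation of (4), $G_{k+1}$ agrees with $f$ at the two endpoints.

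Take $h,w,t,T$ from Lemma \ref{l:unfold}. Using Lemma \ref{l:repar}, replace $t,w$ by $t\kappa,w\kappa$ so that $t$ respects the edges of $\cF_1,\dots,\cF_k$. In the situation of (4), the two endpoints lie in different gaps of $\cG$. Each of them, say $x$, comes after the right endpoints and before the left endpoints of edges of $\cF_1,\dots,\cF_k$ in its gap. The point $\tau$ of Lemma \ref{l:unfold}(4) lies between the times assigned to those two groups of endpoints. So we can also require $\kappa(x)=\tau$.

Using Lemma \ref{l:repar} again, replace $h,w,T$ by $h\kappa',\kappa'^{-1}w,\kappa'^{-1}(T)$ so that $h$ respects the edges of $\cF_0,\dots,\cF_{k-1}$. These changes preserve the conclusions of Lemma \ref{l:unfold}, and they give (1) and (4). For $E\in\cF_i$ with $i<k$,
\[
w^*\{E\}=w^*h^*\{E\}=t^*G_{k+1}^*\{E\}=t^*f^*\{E\}=f^*\{E\},
\]
with the same directions. This is (2). It follows that $G_k^*\{E\}=h^*f^*\{E\}$, which equals $f^*\{E\}$ if $i<k-1$. It also follows that $G_k^*\cF_{k-1}=h^*\cF_k$. Since $h$ fixes the endpoints of the coarser edges, Lemma \ref{l:unfold}(2) now gives the hypotheses for the next step.

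Finally, let $s\in M(Q_k)$. By Lemma \ref{l:lift}, $sw=ws_1$ with $s_1\in M(\cG)$. Therefore
\[
G_ks=w\,(hs),\qquad (hs)\,w=G_{k+1}\,(ts_1),
\]
where $hs\in M(\cF_k)$ and $ts_1\in M(\cG)\subset M(Q_{k+1})$. This gives (3) by induction.
\end{proof}

\section{Amalgamation}\label{s:amalg}

We shall use Proposition \ref{p:scale} in the following way. Let $f^0$ belong to an open set $U\subset\CT$. Choose $\eta>0$ such that $fs'\in U$ whenever $fs'$ is chain transitive, $\|f-f^0\|<\eta$ and $\|s'-\id\|\le3\eta$. Suppose that $\|f-f^0\|<\eta$, that $(f,\cF_0)$ is nested to depth $n\ge2$, and that $f^n$ maps every interval of length $\eta$ onto $I$. We then say that $(f,\cF_0,n)$ is \emph{adapted} to $U$. In this case the edges and gaps of $\cF_n$ are shorter than $\eta$. Consequently, if $G_ks\in\EM$ in Proposition \ref{p:scale}(3), then $fs'\in U\cap\EM$.

\subsection{Linking two arbitrary open sets}

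\begin{proposition}\label{p:global}
For any nonempty open sets $U^1,U^2\subset\CT$ there is a link from a map in $U^1\cap\EM$ to a map in $U^2\cap\EM$.
\end{proposition}

\begin{proof}
Let $U$ be one of the two sets. Take $f^0\in U$ as in Corollary \ref{c:dense}, choose $\eta$ as above, and let $n\ge2$ be such that $(f^0)^{n-1}$ maps every interval of length $\eta$ onto $I$. Perturb $f^0$ slightly to a map $f\in\PM$, not necessarily chain transitive, that takes each of the values $0$ and $1$ just once, near an interior point where $f^0$ does. Then $f^n$ maps every interval of length $\eta$ onto $I$. Let $E$ be the interval between the preimages of $0$ and $1$, and let $\cF_0=\{E\}$. By putting the first $n$ iterates of the turning values in general position, we arrange that no endpoint of $E$ is a turning value of $f,\dots,f^n$.

The frames $\cF_0,\dots,\cF_n$ are then proper. Since $f(E)=I$, each edge of $\cF_i$ contains an edge of $\cF_{i+1}$. For $i<j$, the map $f^{i+1}$ sends the endpoints of edges of $\cF_i$ into $\{0,1\}$ and the edges of $\cF_j$ into $(0,1)$. So $(f,\cF_0,n)$ is adapted to $U$.

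Apply Proposition \ref{p:scale}, and let $P$ be the set of marks of $Q_0$. By Lemma \ref{l:unfold}(2), $h_0$ sends $P$ to the endpoints of $E$, and by its construction it maps each $P$-interval over $E$. The map $w_0$ sends the endpoints of $E$ to $0$ and $1$. Thus $G_0(P)\subset\{0,1\}$, and $G_0$ maps each $P$-interval onto $I$. Using Observation \ref{o:flip} in the last step if necessary, we get $G_0(0)=0$ and $G_0(1)=1$.

Let $(G^i,P^i)$ be the pair $(G_0,P)$ obtained from $U^i$. After conjugating one pair by a homeomorphism, we may assume that the interior points $p_1<\dots<p_r$ of $P^1$ precede the interior points $q_1<\dots<q_l$ of $P^2$. Choose $y_j\in[0,q_1]$ with $G^2(y_j)=G^1(p_j)$, and $x_j\in[p_r,1]$ with $G^1(x_j)=G^2(q_j)$. Any two consecutive points of the sequence
\[
(0,0),\ (p_1,y_1),\dots,(p_r,y_r),\ (x_1,q_1),\dots,(x_l,q_l),\ (1,1)
\]
lie in the product of a $P^1$-interval and a $P^2$-interval. They can be joined there within the set $\{G^1(x)=G^2(y)\}$. If one lies over $0$ and the other over $1$, this is Lemma \ref{l:mc}. Otherwise we pass through a point that lies over the opposite value.

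Parametrize the resulting curve $(t^1,t^2)$ so that the listed points are reached at the times $0,p_1,\dots,p_r,q_1,\dots,q_l,1$. Then $t^i\in M(P^i)$, and $F=G^1t^1=G^2t^2$ maps each $(P^1\cup P^2)$-interval onto $I$. Lemma \ref{l:exp} gives $s\in M(P^1\cup P^2)$ with $Fs\in\EM$. By Proposition \ref{p:scale}(3), the map $Fs=G^it^is$ is linked to a map in $U^i$ for $i=1,2$.
\end{proof}

\subsection{Small links}

To keep the link small we stop one step earlier, at $G_1$. The marks of the two maps must then be interleaved compatibly with the dynamics. This is the purpose of the next lemma.

\begin{lemma}\label{l:merge}
Let $Z^1,Z^2\subset I$ be finite sets containing a set $Z\ni0,1$. Label each component of $I\setminus Z$ as increasing or decreasing. Let $R^i:Z^i\setminus Z\to Z^i$ be weakly monotone on each component, according to its label. Then, after $(Z^1,R^1)$ is moved by an increasing homeomorphism of $I$ fixing $Z$, the union $R^1\cup R^2$ is a function with the same monotonicity property.
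\end{lemma}

\begin{proof}
We only need to merge the two orders, with identifications allowed. We use induction on $|Z^1|+|Z^2|$. Suppose that some $z\in Z^i\setminus Z$ is not a value of $R^i$. Delete $z$ and merge the remaining points. Since $R^i$ is monotone, $z$ can be inserted strictly between its two neighbors in $Z^i$ without destroying monotonicity.

Otherwise each $R^i$ permutes $Z^i\setminus Z$. Assign to $z\in Z^i\setminus Z$ its itinerary through the components of $I\setminus Z$. Let $\nu(z)$ be the number of points of $Z^i$ with the same itinerary to the left of $z$, minus the number of those to the right. Then $\nu(R^i(z))=\pm\nu(z)$, with the sign given by the label. Order the points first by the signed lexicographic order of itineraries used in kneading theory \cite{MiT}, and then by $\nu$. Identify points for which both agree. This extends both orders, and $R^1\cup R^2$ preserves or reverses the new order on each component, according to its label.
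\end{proof}

\begin{proposition}\label{p:local}
For every nonempty open set $V\subset\CT$ and every $\epsilon>0$ there is a nonempty open set $V'\subset V$ with the following property. For any nonempty open sets $U^1,U^2\subset V'$ there is an $\epsilon$-small link from a map in $U^1\cap\EM$ to a map in $U^2\cap\EM$.
\end{proposition}

\begin{proof}
\emph{Step 1: a model map.} Fix $u\in V$ and $\omega>0$ such that $V$ contains the $3\omega$-ball about $u$ in $\CT$. Choose $m$ so large that $6/m<\epsilon$, that $1/m<\omega/10$, and that $u$ varies by less than $\omega/10$ on intervals of length $3/m$. For $1\le j\le m$, let $z_j$ be the midpoint and $E_j$ the closed middle third of $[\frac{j-1}m,\frac jm]$. Put $\cE=\{E_1,\dots,E_m\}$. Write $j\to k$ if $1<k<m$ and $|u(z_j)-z_k|<\omega$. Every $j$ has an outgoing arrow. The graph on $\{2,\dots,m-1\}$ is strongly connected because $u$ is chain transitive, and it has a loop because $u$ has a fixed point.

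Choose a piecewise linear $g\in\PM$ with $\|g-u\|<3\omega$ and slopes greater than $2$ in absolute value, such that the following hold.
\begin{enumerate}
\item[(a)] Each of the values $0$ and $1$ is taken once, at a point whose two adjacent laps lie in the interior of some $E_j$ with $1<j<m$. All other turning values are among the $z_k$. Every lap crosses an edge of $\cE$.
\item[(b)] Each open half of $E_j$ contains a lap that crosses all $E_k$ with $j\to k$.
\item[(c)] Each $z_j$ is interior to a lap with range $[z_{k-1},z_{k+1}]$, where $g(z_j)=z_k$.
\item[(d)] $g$ sends $\frac1{3m}\Z\cap(0,1)$ into $\frac1m\Z\cap(0,1)$.
\item[(e)] If $x$ is the right (left) endpoint of some $E_j$, and $c$ is the nearest turning point to its left (right), then $|g(c)-g(x)|=\frac1{2m}$.
\end{enumerate}
Such a map exists, since (c)--(e) only prescribe $g$ near finitely many points, and the prescribed pieces can be joined by fast oscillations. Now move the turning values other than $0$ and $1$ very slightly, changing $g$ only near its turning points, so that they become pairwise distinct.

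The map $g$ is exact, so $g\in V$. Indeed, intervals grow until they contain a lap, and then they cover an edge. By (b) they eventually cover $E_2,\dots,E_{m-1}$, and by (a) they then cover $I$.

A star $S$ of $g^*\cE$ is a \emph{fold} if its gap contains a turning point of $g$, which is then unique. The two outer stars are folds. For a fold, one end of $g(S)$ is an endpoint of an edge of $\cE$. The other, the \emph{far end}, is the turning value. The remaining stars are passages. The \emph{upper levels} are the right endpoints of the edges of $\cE$ and the far ends that are maxima. The \emph{lower levels} are defined symmetrically, and everything said below about upper levels has a symmetric version for them.

We say that an upper level $x$ is \emph{shielded} by an inner fold $S=[a,d]$ and an edge $[y,y']$ of $(g^2)^*\cE$ if
\begin{equation}\label{e:shield}
a<y<y'<x<d\qquad\text{and}\qquad g[y,d]\ne g(S).
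\end{equation}
Every upper level other than $1$ is shielded. For a right endpoint $x$, take the fold at the turning point $c$ of (e); by (b) there is an edge $[y,y']$ between $c$ and $x$. A far end is close to some $z_j$. By (c), $z_j$ is interior to an edge of $g^*\cE$ both of whose adjacent gaps belong to folds. Take the fold on the left; by (b) the part of this edge to the left of $z_j$ contains an edge $[y,y']$ in its interior.

This description is stable. Let $f\in\PM$ be close to $g$, and let $\cF_0$ be obtained by moving the endpoints of $\cE$ by at most a small $\rho>0$. Then the crossings in $\cF_1=f^*\cF_0$ are close to those in $g^*\cE$, and they cross the corresponding edges in the same order and directions. So folds and levels are defined for $f$, the far ends being the appropriate ends of the intervals $f(S)$. The upper levels have the same order as for $g$, and those other than $1$ are shielded by the corresponding folds. Let $V'\subset V$ be a neighborhood of $g$ in which all this holds. By (d), we can also require that every $f\in V'$ map the closed $\rho$-neighborhood of each point of $\frac1{3m}\Z\cap(0,1)$ over that of a point of $\frac1m\Z\cap(0,1)$.

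\smallskip
\emph{Step 2: change of scale.} Let $U\subset V'$ be nonempty and open, and take $f\in U\cap\EM$. By the last requirement, we can choose $\cF_0$ so that all forward images of its endpoints stay within $\rho$ of $\frac1m\Z$, and hence outside its edges. Choose $n$ large. Then move the endpoints very slightly so that they are not turning values of $f,\dots,f^n$, keeping their first $n$ images outside the edges. Now $(f,\cF_0,n)$ is adapted to $U$. By (b), each edge of $\cF_i$ contains at least two edges of $\cF_{i+1}$. Apply Proposition \ref{p:scale}.

Let $1\le k<n$ and let $S$ be a star of $\cF_1$. Both $h_k$ and $t_k$ map $S$ onto itself, so
\begin{equation}\label{e:range}
G_k(S)=w_k(S),\qquad h_k(w_k(S))=G_{k+1}(S).
\end{equation}
The map $w_k$ crosses $\cF_0$ exactly as $f$ does. Hence, if $S$ is not a fold, $G_k(S)=f(S)$. If $S$ is a fold, $G_k(S)$ can differ from $f(S)$ only in its far end. In either case $G_k$ agrees with $f$ at the endpoints of $S$ lying in $(0,1)$, and sends them to ends of $G_k(S)$. In particular, each upper level $x_n$ of $f$ has a counterpart $x_k$ for $G_k$. By \eqref{e:range}, and since $h_k\in M(\cF_0)$,
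\begin{equation}\label{e:level}
\max h_k[0,x_k]=x_{k+1}.
\end{equation}
Therefore the strict order of the upper levels does not depend on $k$. The largest one is always $1$, because $G_k$ is onto.

\begin{claim*}
Let $x_n$ be shielded by $S=[a,d]$ and $[y,y']$. Then $x_1$ lies in the interior of the gap $[b,c]$ of $S$, and $G_1[a,x_1]=G_1(S)$.
\end{claim*}

Suppose that \eqref{e:shield} holds for $G_{k+1}$ and $x_{k+1}$, where $k\ge1$. The map $t_k$ preserves both $[y,d]$ and $S$, so $h_kw_k[y,d]\ne h_kw_k(S)$. Hence $w_k[y,d]\ne w_k(S)$. If $k\ge2$, then $h_k\in M(\cF_1)\cap M(\cF_2)$. In that case $G_k[y,d]\ne G_k(S)$, and \eqref{e:level} gives $y'<x_k<d$. By induction, $y'<x_2<d$ and $w_1[y,d]\ne w_1(S)$.

It follows that $w_1$ reaches the far end of $w_1(S)$ in $[a,y)$, and that $b<y$. By \eqref{e:level}, $b<x_1<d$ and $h_1[a,x_1]=[a,x_2]$. So $G_1[a,x_1]=w_1[a,x_2]=G_1(S)$. Finally, $x_1$ is an endpoint of an edge of $\cF_0$ or an upper mark of $\tv(w_1)\subset Q_1$, so it does not lie in $[c,d)$. This proves the claim. The equality $G_1[a,x_1]=G_1(S)$ also holds, trivially, for the level $1$ and the last star.

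In each gap of $\cF_1$, all upper levels of $G_1$ and upper marks of $T_1$ precede all lower levels and lower marks. Indeed, the far ends are marks of $T_1$, and for marks the assertion is in Lemma \ref{l:unfold}(3). Right endpoints of edges of $\cF_0$ precede left endpoints, because each of these edges contains an edge of $\cF_1$. If $x$ is a right endpoint in a gap with star $[a,d]$, then $h_1\le x<d$ on $[0,x]$, so $x$ precedes the lower marks. The remaining case is symmetric. In each inner gap choose a \emph{separator}, a point between the two groups.

\smallskip
\emph{Step 3: interleaving the marks.} Carry out Step 2 for $U^1$ and $U^2$, and denote the resulting $G_1,T_1,Q_1$ by $G^i,T^i,Q^i$. Consider the set formed by the endpoints of the edges of $\cF_1$, the separators, and all the levels of $G^i$. By Step 2, these points occur in the same order for $i=1$ and $i=2$. After conjugating the first system by an increasing homeomorphism, we may assume that they form the same set $Z$. The two systems now have the same frames $\cF_0$ and $\cF_1$. The maps $G^1$ and $G^2$ agree at the endpoints of the edges of $\cF_1$, and $G^1(S)=G^2(S)$ for every star $S$ of $\cF_1$.

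Consider a gap with star $S=[a,d]$. If $e$ is an upper mark of $T^i$ in this gap, then $G^i(a)$ is one end of $G^i[a,e]$; let $R^i(e)$ be the other. For a lower mark use $G^i[e,d]$ in the same way. On each component of $I\setminus Z$ the function $R^i$ is weakly monotone, in a direction that does not depend on $i$. Let $Z^i$ consist of $Z$, the marks of $T^i$ and their images under $R^i$. Extend $R^i$ monotonically to a function $Z^i\setminus Z\to Z^i$. Conjugate the first system once more, by the homeomorphism of Lemma \ref{l:merge}.

Now let $e\le e'$ be upper marks of $T^i$ and $T^j$, respectively, in a gap with star $S=[a,d]$. We have
\begin{equation}\label{e:nest}
G^i[a,e]\subset G^j[a,e'].
\end{equation}
If $e$ and $e'$ lie in one component of $I\setminus Z$, this is the conclusion of Lemma \ref{l:merge}. Otherwise $[e,e']$ contains an upper level, and by the claim the right side is all of $G^j(S)=G^i(S)$.

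\smallskip
\emph{Step 4: a common refinement.} We construct $t^i\in M(Q^i)$ with $G^1t^1=G^2t^2$. On an edge of $\cF_1$, the maps $G^1$ and $G^2$ cross the same edge of $\cF_0$ in the same direction, and we use Lemma \ref{l:mc}. On an inner gap $[b,c]$ with star $S=[a,d]$, we describe $(t^1,t^2)$ as a curve in
\[
\{(x,y)\in S\times S: G^1(x)=G^2(y)\}.
\]
It starts at $(b,b)$ and goes back to $(a,a)$. Then it makes one round trip from $(a,a)$ for each upper mark $e$ of $T^1\cup T^2$ in the gap, taken in increasing order.

Suppose that $e$ is a mark of $T^1$ only. By Lemma \ref{l:unfold}(3), $G^1|[a,e]$ is a loop based at an end of its range. Cut it at a point where it reaches the other end. Let $e'$ be the next upper mark of $T^2$ in the gap, or $d$ if there is none. By \eqref{e:nest}, an initial part of $G^2|[a,e']$ runs from the first of these ends to the second while staying between them. Two applications of Lemma \ref{l:mc} join $(a,a)$ to $(e,a)$ inside $[a,e]\times[a,e']$. The case of a mark of $T^2$ only is symmetric. If $e$ is a mark of both, the two loops have the same range, and in the same way we join $(a,a)$ to $(e,e)$ inside $[a,e]^2$. In each case we arrive at time $e$, and then return to $(a,a)$ by the same route.

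Next the curve goes from $(a,a)$ to $(d,d)$. This is possible by Lemma \ref{l:mc}, applied once if $S$ is not a fold and twice if it is. It then makes the symmetric round trips for the lower marks, and finishes at $(c,c)$. On the last gap the curve stops when it reaches $(1,1)$, as $1$ is a common mark. The first gap is treated symmetrically.

By construction, $t^i$ fixes each upper mark $e$ of $Q^i$ and does not exceed $e$ before time $e$. The symmetric statement holds for lower marks. So $t^i\in M(Q^i)$. Put $F=G^1t^1=G^2t^2$, and let $P$ be the set of marks of $Q^1\cup Q^2$.

The image under $F$ of each $P$-interval contains an edge of $\cF_0$. Moreover, $F$ has the same images of the edges and stars of $\cF_1$ as $G^i$. By (b) and then (a), Lemma \ref{l:exp} applies and gives $s\in M(P)$ with $Fs\in\EM$. By Proposition \ref{p:scale}(3), $Fs=G^it^is$ is linked to a map in $U^i\cap\EM$ for $i=1,2$.

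\smallskip
\emph{Step 5: the size of the link.} Apart from the conjugation in Step 3, each of these two links is given by a map $H=m_{n-1}\cdots m_1$ with $m_k\in M(\cF_k)$. Suppose that a point $x$ is at most the left endpoint of an edge $E\in\cF_{k-1}$. There are edges $E'<E''$ of $\cF_k$ in $E$. Then $m_k(x)$ is at most the right endpoint of $E'$, and hence at most the left endpoint of $E''$. By induction and symmetry, $H$ moves no point across an edge of $\cF_0$. Thus $\|H-\id\|<2/m$. The conjugating homeomorphism of Step 3 matches the two frames $\cF_0$, so it also moves points by less than $2/m$. The resulting link from $U^1$ to $U^2$ is therefore $6/m$-small.
\end{proof}

\section{The generic natural extension}\label{s:generic}

\begin{lemma}\label{l:step}
Let $\Gamma$, $f$, $g$, $U$, $V$, $\cN$ be as in Lemma \ref{l:open}, and let $O$ be open and dense in $\CT\times\CT$. Then there are maps $f',g'\in\EM$ with $(f',g')\in O\cap(U\times V)$, and a link from $f'$ to $g'$ contained in $\cN$.
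\end{lemma}

\begin{proof}
Choose an open set $\cN'$ with $\Gamma\subset\cN'\subset\cN$, and $\epsilon>0$, such that any link contained in $\cN'$, followed by an $\epsilon$-small link, is contained in $\cN$. Write $k\sim k'$ if there is a link from $k$ to $k'$ contained in $\cN'$.

Apply Lemma \ref{l:open} to $\Gamma^{-1}$. We get a nonempty open set $V'\subset V$ such that every $k'\in V'\cap\PM$ satisfies $k\sim k'$ for some $k\in U$. Shrink $V'$ so that it satisfies the conclusion of Proposition \ref{p:local}. Take such a pair with $k'\in\EM$, and apply Lemma \ref{l:open} to it. We get a nonempty open set $U'\subset U$ such that every $k\in U'\cap\PM$ satisfies $k\sim k'$ for some $k'\in V'$.

Choose a nonempty open box $U_1\times V_1\subset O\cap(U'\times V')$. Take $k\in U_1\cap\EM$ and $k'\in V'$ with $k\sim k'$, and apply Lemma \ref{l:open} to the inverse of their link. We get a nonempty open set $V_2\subset V'$ such that every $g''\in V_2\cap\PM$ satisfies $f'\sim g''$ for some $f'\in U_1$.

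By Proposition \ref{p:local}, there is an $\epsilon$-small link from some $g''\in V_2\cap\EM$ to some $g'\in V_1\cap\EM$. Composing it with the link from $f'$ to $g''$ completes the proof.
\end{proof}

\begin{theorem}\label{t:CT}
There is a homeomorphism $\Sigma$ of the pseudo-arc such that $\sigma_f$ is conjugate to $\Sigma$ for all $f$ in a residual subset of $\CT$.
\end{theorem}

\begin{proof}
Let $\mathcal R$ be the set of pairs $(f,g)\in\CT\times\CT$ with conjugate natural extensions. It is a projection of the Borel set of triples $(f,g,\Gamma)$ in which $\Gamma$ is the graph of a conjugacy. So $\mathcal R$ is analytic and has the Baire property \cite{Kechris}. To see that it is residual, it is therefore enough to prove the following: for any nonempty open box $U\times V$ and any open dense sets $O_1,O_2,\dots$, the set $\mathcal R$ meets $(U\times V)\cap\bigcap_nO_n$.

Start with a link $\Gamma_0$ from $f_0\in U\cap\EM$ to $g_0\in V\cap\EM$, given by Proposition \ref{p:global}. Suppose that we have a link $\Gamma_n$ from $f_n$ to $g_n$. Choose an open box about $(f_n,g_n)$, of diameter less than $2^{-n}$, whose closure lies in $U\times V$, in the previous boxes, and in $O_n$ if $n\ge1$. Fix a metric on $I^\Z$. Since $\Gamma_n$ is the compact graph of a bijection, it has an open neighborhood $\cN_n$, contained in the previous ones, with the following property: two points of $\overline{\cN_n}$ that agree in one of the two factors are within $2^{-n}$ in the other. Lemma \ref{l:step} gives a link $\Gamma_{n+1}\subset\cN_n$ between maps $f_{n+1},g_{n+1}\in\EM$, with $(f_{n+1},g_{n+1})$ in the chosen box and in $O_{n+1}$.

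The pairs $(f_n,g_n)$ converge to a point $(f,g)$ of $(U\times V)\cap\bigcap_nO_n$. The sets $X_{f_n}$ converge to $X_f$ in the Hausdorff metric. Indeed, limits of orbits of $f_n$ are orbits of $f$. Conversely, $x\in X_f$ is approximated by points of $X_{f_n}$ that have the same coordinate $x_{-N}$ for a large $N$, and such points exist because $f_n$ is onto. Likewise $X_{g_n}\to X_g$.

Let $\Gamma$ be a Hausdorff limit of a subsequence of $(\Gamma_n)$. It is compact and invariant under $\sigma\times\sigma$, and it projects onto $X_f$ and onto $X_g$. It lies in every $\overline{\cN_n}$, so both projections are injective. Hence $\Gamma$ is the graph of a conjugacy, and $(f,g)\in\mathcal R$.

By the Kuratowski--Ulam theorem, some section of $\mathcal R$ is residual in $\CT$. This section is an equivalence class. By \cite{CO}, it contains a map whose inverse limit is the pseudo-arc. Let $\Sigma$ be the natural extension of this map.
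\end{proof}

\begin{theorem}\label{t:Leb}
For all $f$ in a residual subset of $\CL$, the natural extension $\sigma_f$ is conjugate to $\Sigma$.
\end{theorem}

\begin{proof}
Let $\mathcal A$ be a dense $G_\delta$ subset of $\CT$ consisting of exact maps with natural extension conjugate to $\Sigma$. Let $\mathcal A^*$ be its Vaught transform, that is, the set of $g$ such that $\kappa g\kappa^{-1}\in\mathcal A$ for a residual set of increasing homeomorphisms $\kappa$. It is a dense $G_\delta$ subset of $\CT$, invariant under these conjugations \cite{Kechris}. Its members are again exact, with natural extension conjugate to $\Sigma$. Since $\CL\subset\CT$, it suffices to show that $\mathcal A^*\cap\CL$ is dense in $\CL$.

Let $f\in\CL$ and $\omega>0$, and take $P$ and $Fs$ from the proof of Corollary \ref{c:dense}. For $x\in I$, let $J(x)$ be a $P$-interval nearest to $x$ among those contained in $(0,1)$. The interval $J(f(x))$ lies in the interior of $Fs(J(x))$. So if $g\in\mathcal A^*$ is close enough to $Fs$, then $g(J(x))\supset J(f(x))$ for all $x$. It follows that the compact set
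\[
\{(x,y):|f^j(x)-g^j(y)|\le\omega\text{ for all }j\ge0\},
\]
which is invariant under $f\times g$, projects onto the first factor. It thus carries an invariant probability measure whose first marginal is Lebesgue measure. The second marginal $\mu$ is $g$-invariant and satisfies $|\mu[0,x]-x|\le\omega$ for all $x$.

The mixing map $g$ has the specification property \cite{Blokh}, so nonatomic measures of full support are dense among its invariant measures \cite{Sigmund}. Choose such a measure $\mu'$ with $|\mu'[0,x]-x|\le2\omega$ for all $x$, and put $\kappa(x)=\mu'[0,x]$. Then $\kappa g\kappa^{-1}\in\mathcal A^*\cap\CL$, and this map tends to $f$ as $\omega\to0$.
\end{proof}

For the last theorem we recall two notions from \cite{MT,BMS}. A map $f$ is \emph{$\xi$-crooked between $a$ and $b$} if, whenever $f(x)=a$ and $f(y)=b$, on the way from $x$ to $y$ it first comes within $\xi$ of $b$ and afterwards within $\xi$ of $a$. It has the \emph{small folds property} if there are arbitrarily small $\beta>0$, with $0<\xi<\beta/4$, such that $f$ is $\xi$-crooked between any two points less than $\beta$ apart.

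Let $f$ be a surjection with the small folds property and let $D$ be a nondegenerate dendrite. The Factorization Lemma of \cite{BMS} provides surjections $w:I\to D$ and $h:D\to I$ with $hw=f$. By \cite[Section 4]{BMS}, they can be chosen so that $wh$ is exact if $f$ is.

\begin{theorem}\label{t:dendrite}
A generic map in $\CT$ has the small folds property. Consequently, on every nondegenerate dendrite there is an exact map whose natural extension is conjugate to $\Sigma$.
\end{theorem}

\begin{proof}
Let $f\in\EM$, let $P$ be a fine finite invariant set containing its turning points, and let $\beta>0$ be small. Take $\gamma<\beta/10$ smaller than the lengths of all $P$-intervals. By \cite[Proposition 5]{MT}, there is $c\in\PM$ within $\beta$ of the identity that is $\gamma$-crooked between any two points less than $\beta$ apart, and satisfies $c(A)\supset A$ for all intervals $A$ of length at least $\gamma$. Then $(cf)_P(A)\supset f_P(A)$ for all intervals $A$, so Lemma \ref{l:exp} gives a map $cfs\in\EM$ close to $f$.

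The map $cfs$ has the same crookedness property as $c$. Every map within $\gamma/4$ of it is $\frac32\gamma$-crooked between any two points less than $\beta-\gamma/2$ apart, and $\frac32\gamma<(\beta-\gamma/2)/4$. So, for each upper bound on $\beta$, the condition in the small folds property holds on an open dense subset of $\CT$. This proves the first assertion.

Now choose an exact map $f$ with the small folds property and with $\sigma_f$ conjugate to $\Sigma$, and factor it through $D$ as $f=hw$. The map $wh$ of $D$ is exact, and its natural extension is conjugate to $\sigma_f$.
\end{proof}

\end{document}
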